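# The Sum of the Character Degrees of the Triangular Group Over a Finite Field

Claude

*Autonomous unpublished manuscript*

**Abstract:** Kirillov and Melnikov [KM] conjectured that the degrees of the irreducible characters of the $n\times n$ unitriangular group over $GF(q)$ add up to the number of triangular solutions of $X^2=0$. Exact equality is known to fail. We prove that, for all but finitely many $q$, it holds with relative error $O(q^{-3})$, uniformly in $n$. For these $q$ we find the asymptotics of the sum as $n\to\infty$, and a limit law for the degrees. For every even $q$, the relative error stays away from zero.

Let $T_n(q)=\sum_\chi\chi(1)$, summed over the irreducible complex characters of the unitriangular group $U_n(q)$. Let $C_n(q)$ count the upper triangular $n\times n$ matrices over $GF(q)$ with $X^2=0$. Write $n=2m+\epsilon$, with $\epsilon\in\{0,1\}$.

**Theorem:** There are absolute constants $q_0$ and $K$ such that (a), (b), (c) hold for every prime power $q\ge q_0$.

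**(a)** For all $n$, $\ |T_n(q)/C_n(q)-1|\le Kq^{-3}$.

**(b)** As $m\to\infty$, the ratio $T_n(q)/C_n(q)$ has a positive limit $\beta_\epsilon(q)$, and
$$T_n(q)\sim\beta_\epsilon(q)\sqrt{\frac8\pi}\,\Big(\sum_{j\in\mathbb Z}(6j+1+\epsilon)\,q^{-3j^2-(1+\epsilon)j}\Big)\,\frac{2^n}{n^{3/2}}\,q^{\lfloor n^2/4\rfloor}.$$

**(c)** Choose $\chi$ with probability $\chi(1)/T_n(q)$. Then $4n^{-3/2}\big(n^2/4-\log_q\chi(1)\big)$ converges in distribution to the area under the standard Brownian excursion.

**(d)** For every even $q$, large or small, $\ \liminf_n T_n(q)/C_n(q)>1$.

For even $q$, the Frobenius–Schur formula gives $T_n\ge C_n$, with equality just when every representation is real. For $q=2$ this happens exactly when $n\le12$ [IK], and for every even $q$ there are non-real characters once $n\ge13$ [M2]. Evseev [E] counted the characters of each degree for $n\le13$. The closest work is that of Lim [L], who fixes $n$, lets $q\to\infty$, and counts the characters of large degree by 321-avoiding permutations. This explains the leading (Catalan) coefficient of $T_n$. For fixed $q$, however, those characters carry an exponentially small part of the sum.

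Our $q_0$ is effective but very large. We do not settle (a)–(c) for the smaller fields, nor whether $\beta_\epsilon(q)\ne1$ for odd $q$.

**Proof:** Below, $K$ and $\omega<1$ are absolute constants that may change from line to line. Put $F=GF(q)$ and $w(t)=(t+1)^{-3/2}$, and fix a nontrivial additive character $\psi$ of $F$.

Ekhad and Zeilberger [EZ] proved that
$$C_n(q)=q^{\lfloor n^2/4\rfloor}\sum_j\left[\binom n{m-3j}-\binom n{m-3j-1}\right]q^{-3j^2-(1+\epsilon)j}.\tag{Doron}$$
The bracket equals $\binom{n+1}{m-3j}\frac{6j+1+\epsilon}{n+1}$. So $C_nq^{-\lfloor n^2/4\rfloor}$ is at most $K2^nw(n)$ for all $q$, and at least $2^nw(n)/K$ for large $q$. By Stirling's formula, the display in (b) follows once the limit exists.

Let $G(t;h,h')$ count the nonnegative paths with $t$ steps $\pm1$ from height $h$ to height $h'$. The reflection principle gives
$$G(t;h,h')\le K(h+1)(h'+1)2^tw(t).\tag{Désiré}$$
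It also shows that $G(t;h,h')/2^tw(t)$ converges as $t\to\infty$ with $t\equiv h+h' \pmod 2$. We shall often use $\sum_{t_1+t_2=t}w(t_1)w(t_2)\le Kw(t)$, where the terms with $t_1,t_2\ge s$ contribute at most $Ks^{-1/2}w(t)$.

A *diagram* $\Lambda$ is a set of arcs $(i,j)$, $1\le i<j\le n$, with distinct left ends and distinct right ends. For $a=(i,j)$ and $b=(k,l)$, we say that the arcs *cross*, written $a\prec b$, if $i<k<j<l$. We say that $a$ *touches* $b$ if $j=k$. Let $cr$ be the number of crossings, and let $d=\sum_\Lambda(j-i-1)$.

The *crossing algebra* $J$ has a basis consisting of $z$ and the $e_{ab}$ with $a\prec b$. Its only nonzero products of basis elements are
$$e_{ab}e_{bc}=e_{ac}\ \text{ if }a\prec c,\qquad e_{ab}e_{bc}=\gamma_{ac}z\ \text{ if $a$ touches $c$},$$
where $\gamma_{ac}\in F^\times$. Touching arcs form disjoint chains, so rescaling $e_{ab}$ by suitable ratios $t_b/t_a$ makes every $\gamma_{ac}=1$.

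We use the following theorem of André [A] and Marberg [M1]. *The irreducible characters $\chi$ of $U_n(q)$ correspond bijectively to triples consisting of a diagram, a labeling of its arcs by $F^\times$, and an irreducible character $\varphi$ of $1+J$ lying over the character $1+xz\mapsto\psi(x)$. Moreover $\chi(1)=q^{d-cr}\varphi(1)$.*

We read a diagram from the outside in, in the spirit of the path encoding of permutations in [FZ]. Give a left end $i$ the *time* $2i-1$, and a right end $j$ the time $2(n+1-j)$. An arc $a$ then has two times $a^-<a^+$, of opposite parity, subject only to $a^-+a^+<2n$. It *opens* at $a^-$, *closes* at $a^+$, and is *pending* in between. Its *kind* is *row* if $a^-$ is odd, and *column* if $a^-$ is even. The definitions translate as follows.

* Two arcs of the same kind cross if and only if the lifetime of one, $a$, lies inside that of the other, $b$, and $a^-+b^+<2n$.
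* A row $a$ and a column $c$ cross if and only if their lifetimes overlap and $a^++c^+<2n$. In that case $a\prec c$. Also, $a$ touches $c$ if and only if $a^++c^+=2n+1$.

A *hole* is an unused time $t\le n$. A *late* time is a used time $t>n$, necessarily a closing. Let $\Delta=\frac12\sum|n+\frac12-t|$, summed over holes and late times, and let $\delta=\lfloor\Delta\rfloor$. The length $j-i$ of an arc is the sum of $\frac12(n+\frac12-t)$ over its two times. Hence
$$d+|\Lambda|=n^2/4-\Delta=\lfloor n^2/4\rfloor-\delta .$$
In particular $\Delta\le\delta+\frac14$. Let $L\ge0$ be least such that all holes and late times lie in $(n-L,n+L]$. Then $L\le4\Delta$.

The *height* is the number of pending arcs. Every used odd time raises (pending rows) $-$ (pending columns) by one, and every used even time lowers it by one. So, just before a time $t\le n$,
$$\#\{\text{pending, of the kind that can close at }t\}-\#\{\text{other pending}\}\le1+\eta(t),\tag{Enrico}$$
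where $\eta(t)$ counts the earlier holes with the parity of $t$. If there are no earlier holes and the height is $h$, the two numbers on the left are $\lceil h/2\rceil$ and $\lfloor h/2\rfloor$.

Write $cr=\sigma+\nu$, where $\sigma$ counts crossings of two arcs of the same kind and $\nu$ counts mixed crossings. Let $H$ be the span of $z$ and the $e_{ab}$ of the first sort, and let $N$ be the span of $z$ and the mixed $e_{ab}$. Then $H$ is a subalgebra, and $N$ is an ideal with $N^2=0$. For a linear form $\mu$ on $N$ with $\mu(z)=1$, put
$$S=\{X\in H:\ \mu(XY)=\mu(YX)\text{ for all }Y\in N\},\qquad \bar S=S/Fz .$$
Let $T(S)$ be the sum of the degrees of the irreducible characters of $1+S$ over $\psi$. Let $A(S)=\sum\psi(x)$, summed over those $X\in\bar S$ whose square in $S$ has the form $xz$. Then $1\le T(S)\le|\bar S|$ and $|A(S)|\le|\bar S|$. If $S^2=0$, then $T(S)=A(S)=|\bar S|$.

The symbol $\mathbf E$ means the average over $\mu$ and the $\gamma_{ac}$, all independent and uniform.

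**Lemma 1:** With $\rho(\Lambda)=(1-1/q)^{|\Lambda|}q^{-\delta-\sigma}$, we have, for every $q$,
$$T_n=q^{\lfloor n^2/4\rfloor}\sum_\Lambda\rho(\Lambda)\,\mathbf E\,T(S),\qquad C_n=q^{\lfloor n^2/4\rfloor}\sum_\Lambda\rho(\Lambda)\,\mathbf E\,A(S).\tag{Eric}$$
A character $\chi$ belonging to $(\Lambda,\mu)$ satisfies $|\log_q\chi(1)-(d-\nu)|\le\dim\bar S$.

**Proof:** The characters over $\psi$ of the abelian normal subgroup $1+N$ are the maps $1+Y\mapsto\psi(\mu(Y))$. The stabilizer of $\mu$ in $1+H$ is $1+S$. By Clifford theory, the $\varphi$ over the orbit of $\mu$ correspond to the characters of $1+S$ over $\psi$, with degrees multiplied by the orbit size $q^\sigma/|\bar S|$. Thus $\sum\varphi(1)=\sum_\mu T(S)$. There are $q^\nu$ forms $\mu$, so the first formula and the last statement follow.

For the second formula, let $\mathfrak n$ be the algebra of strictly upper triangular matrices. For $\lambda\in\mathfrak n^*$, let $\Gamma(\lambda)$ be the mean of $\psi(\lambda(X^2))$ over $\mathfrak n$. Then $C_n=\sum_\lambda\Gamma(\lambda)$.

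We recall these facts from [M1], [M2]. The labeled diagrams represent the two-sided $U_n(q)$-orbits in $\mathfrak n^*$, and such an orbit has size $q^{2d-cr}$. For its representative $\lambda$, put $\mathfrak l=\{X:\lambda(X\mathfrak n)=0\}$ and $\mathfrak s=\{X:\lambda(X\mathfrak l)=0\}$. These have codimensions $d$ and $d-cr$, and they are the same at all points of the one-sided orbit $\lambda+\mathfrak l^\perp$. Finally $\mathfrak s/\mathfrak l=J/Fz$, with the coefficient of $z$ recording the value of $\lambda$.

Since $\Gamma$ is invariant under conjugation, its mean over the two-sided orbit equals its mean over $\lambda+\mathfrak l^\perp$. Averaging over translations of $X$ by $\mathfrak l$ removes all $X\notin\mathfrak s$. Averaging over $\lambda+\mathfrak l^\perp$ removes all $X$ with $X^2\notin\mathfrak l$. So the orbit contributes $q^d$ times the mean over $X\in J$ of the function equal to $\psi(x)$ if $X^2=xz$, and to $0$ if $X^2\notin Fz$.

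Write $X=X_0+Y$ with $X_0\in H$ and $Y\in N$. That function vanishes unless $X_0^2=x_0z$ for some $x_0$. In that case it is $\psi(x_0)$ times the mean over $\mu$ of $\psi(\mu(X_0Y+YX_0))$. Averaging over $Y$ leaves the condition that $\mu(X_0Y+YX_0)=0$ for all $Y$. Changing the sign of the column part of $X_0$ preserves $X_0^2$ and turns this condition into $X_0\in S$. $\square$

To estimate these sums we count the elements of $\bar S$. For $X\in H/Fz$, let $x(a,b)$ be the coordinate belonging to a crossing in which $a$ lives inside $b$. The *pivot* $\pi(a)$ is the youngest (last opened) $b$ with $x(a,b)\ne0$, if there is one. We say that it is *used* at time $a^+$. Let $g'(a)$ count the coordinates $x(a,b)$ with $b$ younger than $\pi(a)$, or all coordinates $x(a,b)$ if $a$ has no pivot.

A *cell* is an ordered pair $(\pi(a),c)$, where $c$ is of the other kind and its lifetime overlaps that of $a$. The cell is *live* if $\pi(a)^++c^+\le2n+1$, and *dead* otherwise. Count the distinct live cells with a row as pivot, and those with a column as pivot, and let $r$ be the larger count. Put
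$$W(\Lambda,\pi)=q_0^{-\delta}(q_0-1)^{-r}\prod_{a\in\Lambda}(1-1/q)\,q^{-g'(a)} .$$

**Lemma 2:** For $q\ge q_0\ge3$,
$$\rho(\Lambda)\ \mathbf E\,\#\{X\in\bar S\text{ with pivots }\pi\}\le(q_0/q)^{\delta+r}\,W(\Lambda,\pi).$$

**Proof:** At most $q^{\sigma-\sum g'(a)}$ elements of $H/Fz$ have pivots $\pi$. Fix one. It lies in $\bar S$ if and only if
$$\sum_b x(a,b)M_{bc}=\sum_{c'}x(c,c')M_{ac'}\tag{Alfred}$$
for every row $a$ and column $c$ that cross. Here $M_{bc}$ is $\mu(e_{bc})$ if $b\prec c$, it is $\gamma_{bc}$ if $b$ touches $c$, and it is $0$ otherwise.

Order the random variables $M_{bc}$ lexicographically by $(c^-,b^-)$. If $a$ is a row and $(\pi(a),c)$ is a live cell arising from $a$, then $a\prec c$, and the last variable in (Alfred) is $M_{\pi(a)c}$. Distinct cells give distinct last variables. Exposing the variables in order, each such equation holds with conditional probability at most $1/(q-1)$. The same argument works with rows and columns exchanged. So the probability is at most $(q-1)^{-r}$, and the lemma follows. $\square$

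The pair $(\Lambda,\pi)$ is determined by its *history*, which records at each time a pause, an opening, or a closing. To describe the closing of $a$, list the pending arcs of its kind, oldest first. Let $j$ be the position of $\pi(a)$, with $j=0$ if there is no pivot, and let $j+g+1$ be the position of $a$. Then $g\ge g'(a)$, with equality if $a^+\le n-L$.

We must sum over all the $j$'s, and reusing a pivot may create no new cell. The next lemma controls this. Let $R\ge2^{11}$ be an absolute constant, to be fixed shortly. Allow pending arcs to carry *flags*, and let $\Phi$ be $R$ raised to the sum of the positions of the flagged arcs.

**Lemma 3:** Let $y\ge R^2$. Give a closing $(j,g)$ the weight $(1-1/y)y^{-g}$, times $R^{-3j}$ if its pivot is unflagged. Flagged arcs may not close, and after the move the pivot may be left either flagged or unflagged. Then the sum of weight $\times\ \Phi_{\rm new}/\Phi$ over all choices is at most $1+10/R$. If some arc of the closing kind is flagged, and using a flagged pivot costs a further factor $R^{-3}$, then the sum is at most $10/R$.

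**Proof:** Unflagged pivots contribute at most $\sum_{j\ge1}R^{-3j}(R^j+1)\le1/R$.

Let the flagged positions be $j_1<\dots<j_k$, and put $j_0=0$. The closing $(j_i,g)$ lowers the positions of at least $k-i-g$ flagged arcs. Since $\sum_g(R/y)^g\le2$, the choices with $i<k$ contribute at most $4\sum_{i<k}R^{i-k}\le8/R$.

The choice $i=k$ contributes at most $1+1/R$, because removing a flag divides $\Phi$ by at least $R$. In the second statement, this last contribution is multiplied by $R^{-3}$. $\square$

**Lemma 4:** For a suitable absolute $q_0$ and all $q\ge q_0$,
$$\sum_{\Lambda,\pi}W(\Lambda,\pi)\le K2^nw(n).$$
For $s\ge1$, the terms with $L>s/2$, or with a pivot used at a time in $(s,n-s]$, contribute at most $Ks^{-1/2}2^nw(n)$.

**Proof:** First consider histories of length $t$ without pauses. Let $\kappa_1$ count the pairs $(b,c)$ in which $c$ is of the other kind than $b$ and is pending at some use of $b$ as a pivot. Give the history the weight $R^{-3\kappa_1}\prod(1-1/q)q^{-g}$.

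For each pivot take the real interval from its first use to its last. Call the components of the union of these intervals *clusters*. The weight factors over the clusters and the remaining moves. Each remaining opening or closing has total weight at most $1$.

Consider a cluster of $\ell$ moves that starts at height $h$. Flag an arc while it has been used as a pivot and will be used again. Between consecutive moves of the cluster, some arc is flagged. A first use at position $j$ adds at least $j$ to $\kappa_1$, so Lemma 3 applies with $y=q$. The first move adds $u=\lfloor h/2\rfloor\ge1$ to $\kappa_1$ and has $j\le u$. Its total of weight $\times\ \Phi$ is therefore at most $4R^{-2u}$.

Cut the later moves into blocks of four. A block spells one of 16 words in "open" and "close". Suppose that it begins with a flagged row, the case of a column being the same. Either its third or its fourth time is one at which rows close. Take the word whose only closing is at that time. A column opened within the block is then pending, so any flagged pivot adds to $\kappa_1$, and the second statement of Lemma 3 applies. Each block thus costs at most
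$$15(1+10/R)^4+10/R<15.5 .$$
The total weight $Z(\ell,h)$ of these clusters is therefore at most $KR^{-2u}(15.5)^{\ell/4}$. They end at height at most $h+\ell$, and since $15.5<2^4$,
$$\sum_h(h+1)(h+\ell+1)\,2^{-\ell}Z(\ell,h)\le KR^{-2}\omega^\ell ,$$
with $K$ and $\omega$ independent of $R$.

Now alternate clusters with ordinary paths, and apply (Désiré) and the convolution bound. The histories with $k$ clusters that end at height $h$ weigh at most $K(KR^{-2})^k(h+1)2^tw(t)$. Fix $R$ so that $KR^{-2}\le\frac12$. Summing over $k$, their total weight is at most
$$K(h+1)2^tw(t).\tag{Max}$$
If a pivot is used at distance at least $s/2$ from both ends, single out its cluster. Either that cluster has $\ell\ge s/4$, or the stretches before and after it both have length at least $s/4$. Either way, (Max) improves by a factor $Ks^{-1/2}$.

Return to the pairs $(\Lambda,\pi)$, with $\Delta$ and $L$ fixed. Define $\kappa_1$ from the first $n-L$ moves. Let $\kappa_2$ be the sum, over the pivots used after time $n-L$, of their positions at their first such use.

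An arc closing at time $n+1+x$ is the outer arc of at most $x$ nested pairs of the same kind that fail to cross. It is also the later-closing arc of at most $x$ mixed pairs whose closing times add up to more than $2n+1$. Since $\sum x\le2\Delta$, we have $\sum(g-g')\le2\Delta$, and there are at most $4\Delta$ dead cells.

There are at least $\kappa_1$ cells. There are also at least $\kappa_2-6\Delta$. Indeed, by (Enrico), a use at position $j$ and time $t\le n$ gives its pivot at least $j-\eta(t)$ cells, and $\sum_{t\le n}\eta(t)\le2\Delta$. If there are $p$ late times, they contribute at most $p^2\le4\Delta$ to $\kappa_2$.

Hence $r\ge(\kappa_1+\kappa_2)/4-4\Delta$. For $q_0>R^{12}$ this gives
$$W\le q_0^{-\delta}R^{52\Delta}\Big(R^{-3\kappa_1}\prod_{a^+\le n-L}(1-1/q)q^{-g}\Big)\Big(R^{-3\kappa_2}\prod_{a^+>n-L}R^{-2g}\Big).$$

To sum the last factor, apply Lemma 3 with $y=R^2$, starting with no flags. At each of the $2L$ remaining times, a pause contributes $1$, an opening $1$, and a closing at most $3$. So the sum is at most $25^L$.

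The height at time $n-L$ is at most $2L$. Also $L\le4\Delta$ and $w(n-L)\le(L+1)^{3/2}w(n)$. By (Max), the terms with a given $\delta$ add up to at most $K^{\delta+1}q_0^{-\delta}2^nw(n)$, where $K$ does not depend on $q_0$. Take $q_0\ge2K$ and sum over $\delta$.

For the second statement, use the improved form of (Max) when $L\le s/2$, and use $\Delta>s/8$ when $L>s/2$. $\square$

We can now prove **(a)**. By (Eric), only the terms with $S^2\ne0$ contribute to $T_n-C_n$. For such an $S$ there are three arcs of one kind, $a_1$ living inside $a_2$ and $a_2$ inside $a_3$, such that neither $x(a_1,a_2)$ nor $x(a_2,a_3)$ vanishes identically on $S$. Both are then nonzero on at least half of $\bar S$. We claim that every such $X$ has
$$\delta+r\ge3 .$$

Put $t=a_1^+$, so that $a_3^+\ge t+4$. If $t>n$, there are three late times of one parity, and $\Delta\ge15/4$. If $t\le n$ and $\eta(t)>0$, there is a hole at least six steps before $a_3^+$, and $\Delta\ge3$.

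Otherwise, (Enrico) gives two arcs of the other kind pending at time $t$. With the distinct pivots $\pi(a_1)$ and $\pi(a_2)$ they form four cells. An arc closing at $n+1+x$ adds $(2x+1)/4$ to $\Delta$, and is the later-closing arc of at most $\min(x,2)$ dead cells among these four. So for $\delta=0,1,2$ at most $0,2,3$ of them are dead, respectively. This proves the claim.

Since $|T(S)-A(S)|\le2|\bar S|$, Lemmas 2 and 4 give
$$|T_n-C_n|\le Kq^{-3}\,q^{\lfloor n^2/4\rfloor}2^nw(n).$$
Together with (Doron), this is (a). From now on we enlarge the threshold in the theorem so that (a) implies $T_n\ge C_n/2$.

Next comes **(b)**. Fix $q$. Take $s$ large, then an even $s'$ much larger, and then let $n\to\infty$. Put $t_1=s'$ and $t_2=2m-s'$. We make three changes to the sum $\sum\rho\,\mathbf E\,T(S)$, measuring the errors in units of $2^nw(n)$.

First, let $S'$ consist of the $X\in S$ that use no pivot during $(s,n-s]$. This is a subspace, so if $S'\ne S$, at least half of $S$ lies outside it. By Lemmas 2 and 4, the terms with $S'\ne S$ or $L>s/2$ contribute $O(s^{-1/2})$, even with $|\bar S|$ in place of $T(S)$. We may therefore assume $L\le s/2$ and replace $S$ by $S'$, which is a subalgebra. Now $\dim S'/Fz\le5s^2$, and the height at time $n-s$ is at most $2s$.

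Second, discard the diagrams in which an arc stays pending throughout $(s,t_1]$ or throughout $(t_2,n-s]$. Let $\ell\ge s'-s$ be the length of that interval, and describe $\Lambda$ by its history without pivots. Closing a younger arc of the same kind requires $g\ge1$. At one end of the interval the height is at most $2s$. So one of two things happens in the interval:

* one of the four moves (opening or closing a row or a column) occurs fewer than $\ell/8$ times;
* at least $\ell/8-2s$ closings have $g\ge1$.

There are at most $K(2\omega)^\ell$ words of the first sort. For each word, the second event has weight at most $2^\ell q^{2s-\ell/8}\le q^{2s}2^{-\ell}$. By (Désiré), the error tends to $0$ as $s'\to\infty$ with $s$ fixed.

In the remaining diagrams, the equations (Alfred) for $S'$ split into two systems. One concerns the $x(a,b)$ with $a^+\le s$, and the other those with $a^+>n-s$. They involve disjoint sets of arcs and independent variables. So $1+S'$ is a central product, and $\mathbf E\,T(S')$ is a product of two factors. The first depends only on the moves up to $t_1$. The second depends only on $\epsilon$, the height at $t_2$, and the later moves. Between $t_1$ and $t_2$, summing over $g$ gives a closing from height $h$ the weight $1-q^{-\lceil h/2\rceil}$.

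Third, replace these last weights by $1$. By (Désiré), the error is at most a constant depending on $s$ and $q$, times
$$\frac1{w(n)}\sum_{t_1\le t\le t_2}w(t)\,w(n-s-t)\sum_h(h+1)^2q^{-h/2}=O\big((s'-s)^{-1/2}\big).$$

What is left is a finite sum
$$\sum_{h,h'}u(h)\,G(t_2-t_1;h,h')\,v_\epsilon(h'),$$
in which $u$ and $v_\epsilon$ do not depend on $m$. Divided by $2^nw(n)$, it converges. The three errors can be made arbitrarily small, so $T_n/(q^{\lfloor n^2/4\rfloor}2^nw(n))$ converges too. With (Doron) and (a), this proves (b).

For **(c)**, choosing $\chi$ in proportion to its degree chooses $(\Lambda,\mu)$ according to its term in (Eric). The three changes alter this distribution by an arbitrarily small amount in total variation. After them, $\delta$ and $\dim\bar S$ are bounded. Moreover, given its bounded end heights $h,h'$, the path of heights $h_t$ from $t_1$ to $t_2$ is a uniform nonnegative path.

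An arc opened at height $h_t$ meets $\lceil h_t/2\rceil$ pending arcs of the other kind. Hence, by Lemma 1,
$$n^2/4-\log_q\chi(1)=\nu+O(n)=\tfrac14\sum_th_t+O(n).$$
The path lies stochastically between a uniform Dyck path and a uniform Dyck path raised by $\max(h,h')$, because the usual corner-flipping dynamics preserves the order of paths. The area of a uniform Dyck path of length $\ell$, divided by $\ell^{3/2}$, converges in distribution to the Brownian excursion area [T]. This proves (c).

Finally we prove **(d)**. For even $q$ we have $(1+X)^2=1+X^2$. So the Frobenius–Schur formula says that $A(S)$ is the sum of the degrees of the characters of $1+S$ over $\psi$, each multiplied by its indicator. Thus $|A(S)|\le T(S)$ in every term of (Eric). Take $k\in\{13,14\}$ with $n=2j+k$. By [M2], $U_k(q)$ has a non-real irreducible character, so $T_k>C_k$.

Keep only the diagrams that match the first $j$ points with the last $j$ points and are arbitrary on the middle $k$. The two parts do not cross, so both sums in (Eric) factor. Let $Z_T$ and $Z_A$ be the two outer factors, so that $Z_T\ge|Z_A|$. Then
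$$\frac{T_n-C_n}{q^{\lfloor n^2/4\rfloor}}\ \ge\ \frac{Z_TT_k-Z_AC_k}{q^{\lfloor k^2/4\rfloor}}\ \ge\ Z_T\,\frac{T_k-C_k}{q^{\lfloor k^2/4\rfloor}} .$$

Since $T(S)\ge1$, the factor $Z_T$ is at least the sum, over Dyck paths of length $2j$, of $\prod(1-q^{-\lceil h/2\rceil})$, with one factor for each down step from height $h$. This product is at least $\exp(-2\sum_t2^{-h_t/2})$. By (Désiré), the mean of $\sum_t2^{-h_t/2}$ over Dyck paths is bounded. Jensen's inequality gives $Z_T\ge4^jw(2j)/K$. Dividing by the upper bound for $C_n$ from (Doron) completes the proof of the theorem. $\square$
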